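\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\id{\mathbf{1}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bF{\mathbf{F}}
\def\tL{\tilde{\mathcal{L}}}
\def\gl{\widehat{\mathfrak{gl}}}
\def\asl{\widehat{\mathfrak{sl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Quiver varieties and the Yang-Baxter equation]
{Representations of $\gl_{n+1}$ via quiver varieties and the Yang-Baxter equation}
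\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Savage enlarged Nakajima's Lagrangian quiver varieties of affine
type $A$ and asked for a geometric action of $\gl_{n+1}$ on the result.  We
construct such an action on constructible functions, at every level.  It is
generated by explicit transfer operators, which are exchanged by the birational
$R$-matrix of solvable lattice models.  We show that the irreducible components
index a basis of the irreducible highest weight module which extends Nakajima's
basis, and we compute the Heisenberg annihilation operators in this basis.  They
carry out the $n$-reduction of Maya diagrams.
\end{abstract}

\maketitle

\section*{Introduction}

The integrable representations of affine Lie algebras of type $A$ appear in
statistical mechanics as spaces of paths.  E.~Date, M.~Jimbo, A.~Kuniba, T.~Miwa
and M.~Okado \cite{D89} built bases of them inside a Fock space spanned by Maya
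diagrams.  The algebra which acts naturally in their work is $\gl_{n+1}$.  One
descends to $\asl_{n+1}$ by deleting periodic families of rows from the diagrams,
an operation called $n$-reduction.

The same representations appear in gauge theory.  Following G.~Lusztig
\cite{L91,L00}, H.~Nakajima \cite{N94} realized them in the constructible
functions on Lagrangian quiver varieties $\mathcal{L}$, with one basis function
for each irreducible component.  I.~Frenkel and A.~Savage \cite{FS} matched these
components with the $n$-reduced diagrams.  They also introduced larger varieties
$\tL$ whose components account for the diagrams that are not reduced, and they
left two problems open.  The first is to make a Heisenberg algebra act on $\tL$
so that it commutes with $\asl_{n+1}$, and thereby to realize the representations
of $\gl_{n+1}$ geometrically \cite[Sections 4.3 and 5.3]{FS}.  The second is to
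compute the action in the basis given by the components.

The purpose of this paper is to solve the first problem at every level.  We view a
point of $\tL$ as a module over $\C[x,y]$ and define a transfer operator
$T(\ba)$, $\ba=(a_0,\dots,a_n)$, which integrates over all ways of adding a layer
annihilated by $x$.  We prove that $\gl_{n+1}$ acts on the space of \emph{all}
constructible functions on $\tL$, and that $T(\ba)$ is the action of an explicit
bidiagonal element of the loop group (Theorem~\ref{thm:action}).  The constant
function generates an irreducible module, which has a basis indexed by the
components of $\tL$ (Theorem~\ref{thm:basis}).  In this basis the Heisenberg
annihilation operators delete periodic families of rows
(Theorem~\ref{thm:reduction}).

The mechanism comes from statistical mechanics.  Adding a point on the line $x=0$,
in the manner of \cite{G96,N97,B}, does not by itself commute with the Chevalley
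generators (Remark~\ref{rem:example}).  The correct operators are coefficients of
$\log T$, and they commute with the Chevalley generators because
\[
T(\ba)T(\bb)=T(\ba')T(\bb'),
\]
where $(\ba,\bb)\mapsto(\ba',\bb')$ is the birational solution of the Yang-Baxter
equation studied in \cite{Y,KNY,LP}.  The polynomials defining this solution turn
out to be generating functions for Euler characteristics of varieties of
submodules.  This is an instance of the expectation, voiced in \cite{FS}, that
the Yang-Baxter equation has its origin in the geometry of quiver varieties.

Several ingredients have a history.  Actions of $\gl_{n+1}$, or of algebras
containing it, on the cohomology of related spaces are known
\cite{FK,Na,MO}; what is new here is the action on constructible functions on
$\tL$, together with the resulting basis.  Our operators lift the semisimple
generators of the Hall algebra of the cyclic quiver \cite{S}.  The bidiagonal
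loops are the whirls of \cite{LP}.  Attaching a function on a unipotent group to
a module by counting flags is the idea of \cite{GLS}, and the exchange relation
of Proposition~\ref{prop:heis} is modelled on the one for interlacing partitions
\cite{OR}.

The limits of the result should be stated plainly.  It concerns type $A$ only.
It also settles only part of the second problem of \cite{FS}: we obtain no closed
formula for the Chevalley generators or the creation operators in the basis of
components.

The contents are as follows.  Section~\ref{sec:var} describes the varieties and
their components.  In Section~\ref{sec:transfer} we define the transfer operators
and prove their exchange relations, and in Section~\ref{sec:action} we deduce the
action of the Lie algebra.  Section~\ref{sec:basis} constructs the basis.
Section~\ref{sec:fock} relates our operators to the Fock space of \cite{D89}.


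\section{Nakajima's Quiver Varieties}
\label{sec:var}

\subsection{The Varieties}
Fix $n\ge1$ and put $N=n+1$ and $I=\Z/N\Z$.  All vector spaces, modules,
submodules and homomorphisms are $I$-graded.  Dimension vectors lie in $\N^I$,
whose standard basis is $(\be^i)$.  We write $\delta=\sum_i\be^i$,
$|\bv|=\sum_i v_i$ and $(C\bv)_i=2v_i-v_{i-1}-v_{i+1}$.

Let $R=\C[x,y]$ with $\deg x=1$ and $\deg y=-1$.  Fix a space $\mathbf{W}$ of
dimension $\bw$, with $l=|\bw|\ge1$, and put $\bF=R\otimes\mathbf{W}$ and
$\Lambda=\sum_i w_i\Lambda_i$.

\begin{defin}[\cite{N94,FS}]
Let $\tL(\bv,\bw)$ be the variety of submodules $K\subset\bF$ such that
$V_K=\bF/K$ has dimension $\bv$ and $x$ is nilpotent on $V_K$.  Let
$\mathcal{L}(\bv,\bw)$ be the subvariety on which $y$ is also nilpotent.
\end{defin}

If $\mathbf{V}$ has dimension $\bv$, a point of $\tL(\bv,\bw)$ is an orbit of
$G_{\mathbf V}=\prod_i GL(\mathbf V_i)$ on triples $(x,y,j)$.  Here $x$ and $y$
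are commuting operators of degrees $1$ and $-1$, $x$ is nilpotent, and the image
of $j:\mathbf{W}\to\mathbf{V}$ generates $\mathbf{V}$.  Transposing the three maps
gives the definition in \cite[Section 2]{FS}.

\subsection{Irreducible Components}
As a $\C[x]$-module, $V_K$ is a direct sum of \emph{strings}, that is, of copies
of $\C[x]/(x^m)$ with generator in some degree $i$.  The multiset $f$ of these
strings is the \emph{type} of $K$.  Let $X_f^\circ$ be the set of points of type
$f$ and let $X_f$ be its closure.

Let $\pi_m$ be the type consisting of $N$ strings of length $m$, one generated in
each degree.  For a partition $\mu$, put $\pi_\mu=\sum_j\pi_{\mu_j}$.  A type is
\emph{aperiodic} if it contains no $\pi_m$.  Every type is uniquely of the form
$f+\pi_\mu$ with $f$ aperiodic.

\begin{prop}[\cite{FS}]
\label{prop:comp}
Each nonempty $X_f^\circ\subset\tL(\bv,\bw)$ is irreducible of dimension
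$\bv\cdot\bw-\frac12\bv\cdot C\bv$.  The nonempty $X_f$ are therefore the
irreducible components of $\tL(\bv,\bw)$.
\end{prop}

\begin{proof}
The operators $x$ of type $f$ form one $G_{\mathbf V}$-orbit, and the commuting
pairs $(x,y)$ over it form its conormal bundle.  This bundle is irreducible of
dimension $\sum_i v_iv_{i+1}$.  The condition on $j$ is open, and $G_{\mathbf V}$
acts freely where it holds.
\end{proof}

Let $L(\Lambda)$ be the irreducible $\asl_N$-module of highest weight $\Lambda$.
The next statement is the one result on quiver varieties that we quote without
proof.

\begin{prop}[{\cite[Section 15]{L91}, \cite[Section 10]{N94}, \cite{N98}}]
\label{prop:known}
The irreducible components of $\mathcal{L}(\bv,\bw)$ are the nonempty $X_f$ with
$f$ aperiodic of dimension $\bv$.  Their number is the multiplicity of the weight
$\Lambda-\sum_i v_i\alpha_i$ in $L(\Lambda)$.
\end{prop}

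For $m\ge1$ and a polynomial $c$ of degree less than $m$ with $c(0)\ne0$, put
\[
B_c=R/(x^m,\ y^N-c(xy)).
\]
The element $y$ is invertible in $B_c$, and the part of degree zero is
$\C[\xi]/(\xi^m)$ with $\xi=xy$.  Hence the submodules of $B_c$ are the $x^kB_c$,
and $\dim x^kB_c=(m-k)\delta$ for $0\le k\le m$.  In particular $B_c$ has type
$\pi_m$.  Its support is given by $x=0$, $y^N=c(0)$.  Let $Y_m$ be the set of
kernels of surjections $\bF\to B_c$, as $c$ varies.

\begin{lem}
\label{lem:block}
Suppose $X_f\ne\emptyset$.  Consider the pairs $(K,K_1)\in X_f^\circ\times Y_m$
for which $V_K$ and $V_{K_1}$ have disjoint supports.  The intersections
$K\cap K_1$ form a dense subset of $X_{f+\pi_m}$, which is thus nonempty.
\end{lem}

\begin{proof}
The polynomial $c$ has $m$ coefficients and is determined by the kernel.  The
surjections form a nonempty open subset of $\Hom(\mathbf W,B_c)$, which has
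dimension $lm$.  The automorphism group of $B_c$ has dimension $m$ and acts freely
on them.  So $Y_m$ is irreducible of dimension $lm$.

The pairs in question form a dense open subset of $X_f^\circ\times Y_m$.  For such
a pair $V_{K\cap K_1}=V_K\oplus V_{K_1}$, so $K\cap K_1$ has type $f+\pi_m$.  The
map $(K,K_1)\mapsto K\cap K_1$ has finite fibers, by the decomposition of a module
according to its support.  Since $C\delta=0$, Proposition~\ref{prop:comp} gives
$\dim X_{f+\pi_m}=\dim X_f+lm$, and the claim follows.
\end{proof}


\section{Transfer Operators}
\label{sec:transfer}

We integrate constructible functions against the Euler characteristic $\chi$.  Two
standard properties will be used: Fubini's theorem, and the fact that the integral
of a function invariant under a torus equals its integral over the fixed locus.

\subsection{Modules Over the Line}
Every finitely generated $\C[y]$-module is a direct sum of degree shifts of
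\begin{equation}
\label{eq:cyclic}
\C[y],\qquad \C[y]/(y^m),\qquad \C[y]/(y^N-c)^m\quad(c\in\C^*).
\end{equation}
For a finite-dimensional module $P$, let $\Gr_\bd(P)$ be the variety of submodules
of dimension $\bd$.  For variables $\ba=(a_i)_{i\in I}$ and $\bb=(b_i)_{i\in I}$,
put
\[
Z_P(\ba,\bb)=\sum_\bd\chi(\Gr_\bd(P))\,\ba^\bd\,\bb^{\dim P-\bd}.
\]
Scaling one summand by $\C^*$ shows that $Z_{P\oplus P'}=Z_PZ_{P'}$.  We write
$A=\prod_i a_i$ and $B=\prod_i b_i$.

\begin{lem}
\label{lem:Z}
$Z_P$ is a polynomial in the quantities $s_i=a_i+b_i$ and $r_i=a_{i+1}b_i$.
\end{lem}

\begin{proof}
We may assume $P$ is indecomposable.  If $P=\C[y]/(y^m)$ is generated in degree
$i$, its submodules are the $y^kP$, so $Z_P$ equals
\begin{equation}
\label{eq:Zim}
Z_{i,m}=\sum_{k=0}^m b_ib_{i-1}\cdots b_{i-k+1}\;a_{i-k}a_{i-k-1}\cdots a_{i-m+1}.
\end{equation}
We have $Z_{i,0}=1$, $Z_{i,1}=s_i$ and
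$Z_{i,m}-b_iZ_{i-1,m-1}=a_i\cdots a_{i-m+1}$.  Therefore
\[
Z_{i,m}=s_iZ_{i-1,m-1}-r_{i-1}Z_{i-2,m-2}\qquad(m\ge2),
\]
which settles this case.

If $P=\C[y]/(y^N-c)^m$, then $Z_P=\sum_{k=0}^mA^kB^{m-k}$ is a polynomial in $AB$
and $A+B$.  Now $AB=\prod_i r_i$, and separating the two extreme terms of
\eqref{eq:Zim} gives $A+B=Z_{0,N}-r_0Z_{-1,N-2}$.
\end{proof}

\begin{lem}
\label{lem:quot}
Let $P$ be a finitely generated $\C[y]$-module of rank $l$ with torsion submodule
$P_0$.  Then
\[
\sum_k\chi\{U\subset P\mid |\dim P/U|=k\}\,t^k
=(1-t)^{-l}\sum_k\chi\{U\subset P_0\mid |\dim U|=k\}\,t^k,
\]
where $U$ runs over submodules.
\end{lem}

\begin{proof}
Both sides are multiplicative in direct sums, so we check the modules
\eqref{eq:cyclic}.  For the second and third, both sides are $1+t+\dots+t^m$ and
$1+t^N+\dots+t^{mN}$ respectively.  The homogeneous ideals of $\C[y]$ of
codimension $k$ form an affine space, so for the first both sides are
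$(1-t)^{-1}$.
\end{proof}

\subsection{The Yang-Baxter Relation}
Let $M(\bv)$ be the space of complex constructible functions on $\tL(\bv,\bw)$,
and put $M=\bigoplus_\bv M(\bv)$.  Write $K'\prec K$ if $xK\subset K'\subset K$.

\begin{defin}
For $\bd\in\N^I$, define $T_\bd:M(\bv)\to M(\bv+\bd)$ and
$T_\bd^*:M(\bv+\bd)\to M(\bv)$ by
\[
(T_\bd\varphi)(K')=\int_K\varphi(K)\,d\chi,\qquad
(T^*_\bd\psi)(K)=\int_{K'}\psi(K')\,d\chi,
\]
both integrals being over $K'\prec K$ with $\dim K/K'=\bd$.  Put
\[
T(\ba)=\sum_\bd\ba^\bd T_\bd,\qquad T(t)=\sum_\bd t^{|\bd|}T_\bd,\qquad
T^*(t)=\sum_\bd t^{|\bd|}T^*_\bd .
\]
\end{defin}

The operators $T_\bd$ and $T^*_\bd$ are adjoint for the pairing
$\int\varphi\psi\,d\chi$.  This pairing is nondegenerate, as one sees from the
indicator functions of points.  Put $F_i=T_{\be^i}$ and $E_i=T^*_{\be^i}$.  These
are given by the same formulas as Nakajima's operators.

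\begin{theo}
\label{thm:YB}
Suppose that $a_i+b_i=a_i'+b_i'$ and $a_{i+1}b_i=a'_{i+1}b'_i$ for all $i\in I$,
in some commutative $\C$-algebra.  Then, in each degree,
\[
T(\ba)T(\bb)=T(\ba')T(\bb').
\]
\end{theo}

\begin{proof}
By Fubini's theorem, $T(\ba)T(\bb)$ is an integral operator.  Its kernel at a pair
$K''\subset K$ is the integral of $\ba^{\dim K'/K''}\bb^{\dim K/K'}$ over all $K'$
with $K''\prec K'\prec K$.

Put $Q=K/K''$.  The possible $K'$ correspond to the submodules $S$ with
$xQ\subset S\subset\ker x|_Q$.  There are none unless $x^2Q=0$.  In that case they
correspond to the submodules of the $\C[y]$-module $P=(\ker x|_Q)/xQ$.  If $q_i$
is the rank of $x:Q_i\to Q_{i+1}$, the kernel is
\[
\ba^{\dim xQ}\,\bb^{\dim Q/\ker x}\,Z_P(\ba,\bb)
=\prod_i(a_{i+1}b_i)^{q_i}\cdot Z_P(\ba,\bb).
\]
By Lemma~\ref{lem:Z} it depends only on the $s_i$ and the $r_i$.
\end{proof}

\begin{cor}
\label{cor:R}
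Let $\kappa_i=Z_{i,n}(\ba,\bb)$.  Then $T(\ba)T(\bb)=T(\ba')T(\bb')$ for
\[
a'_{i+1}=b_i\,\frac{\kappa_{i-1}}{\kappa_i},\qquad
b'_i=a_{i+1}\,\frac{\kappa_i}{\kappa_{i-1}}.
\]
\end{cor}

\begin{proof}
Clearly $a'_{i+1}b'_i=a_{i+1}b_i$.  By \eqref{eq:Zim},
$Z_{i,N}=b_i\kappa_{i-1}+A=a_{i+1}\kappa_i+B$.  Using this at $i-1$ and at $i$, we
get $b_{i-1}\kappa_{i-2}+a_{i+1}\kappa_i=(a_i+b_i)\kappa_{i-1}$.  That is,
$a'_i+b'_i=a_i+b_i$.
\end{proof}

Up to indexing, this substitution is the birational $R$-matrix of
\cite{Y,KNY,LP}.  We shall need two degenerate cases of the theorem.  Let $G_i$ be
the operator which acts on $M(\bv)$ by the scalar $v_i-v_{i+1}$.

\begin{cor}
\label{cor:inf}
One has $T(s)T(t)=T(t)T(s)$ and
\begin{equation}
\label{eq:inf}
T(t)\,(G_i+tF_i)=(G_i+tF_{i+1})\,T(t).
\end{equation}
\end{cor}

\begin{proof}
For the first claim take $\ba=\bb'=s\delta$ and $\bb=\ba'=t\delta$.  For the
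second, work over $\C[t,\varepsilon]/(\varepsilon^2)$ and take
\[
\ba=t\delta,\quad \bb=\varepsilon t\be^i,\quad \ba'=\varepsilon t\be^{i+1},\quad
\bb'=t\delta+\varepsilon t(\be^i-\be^{i+1}).
\]
Since $[G_i,T_\bd]=(d_i-d_{i+1})T_\bd$, Theorem~\ref{thm:YB} reads
\[
T(t)(1+\varepsilon tF_i)=(1+\varepsilon tF_{i+1})
\bigl(T(t)+\varepsilon[G_i,T(t)]\bigr).
\]
The coefficient of $\varepsilon$ is \eqref{eq:inf}.
\end{proof}

\subsection{The Heisenberg Relation}
Define operators $J_k$, for $k\ne0$, by
\begin{equation}
\label{eq:J}
T(t)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}J_{-k}t^k,\qquad
T^*(t)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}J_kt^k .
\end{equation}
The operator $J_{-k}$ raises $|\bv|$ by $k$, and $J_k$ is its adjoint.

\begin{prop}
\label{prop:heis}
One has $T^*(s)T(t)=(1-st)^{-l}\,T(t)T^*(s)$.  Consequently
$[J_k,J_m]=kl\,\delta_{k+m,0}$.
\end{prop}

\begin{proof}
We compare kernels at a pair $(K_1,K_2)$.  Put $K_+=K_1+K_2$ and
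$K_-=K_1\cap K_2$.  The kernels of $T^*(s)T(t)$ and $T(t)T^*(s)$ are
\[
\int_{xK_+\subset K'\subset K_-}s^{|\dim K_1/K'|}\,t^{|\dim K_2/K'|}\,d\chi
\quad\text{and}\quad
\int_{\substack{K_+\subset K''\subset\bF\\ xK''\subset K_-}}
s^{|\dim K''/K_2|}\,t^{|\dim K''/K_1|}\,d\chi .
\]
Both vanish unless $xK_+\subset K_-$, which we now assume.

Then $P=K_-/xK_+$ is a finitely generated $\C[y]$-module.  The natural map
$P\to\bF/x\bF$ has image of finite codimension, hence free of rank $l$.  Its kernel
$P_0=(K_-\cap x\bF)/xK_+$ is finite-dimensional, so $P_0$ is the torsion submodule
of $P$.

The modules $K'$ correspond to the submodules of $P$ of finite codimension.  Since
$x$ is injective on $\bF$, the map $K''\mapsto xK''/xK_+$ identifies the modules
$K''$ with the submodules of $P_0$.  Finally, $K_+/K_2\cong K_1/K_-$ and
$K_+/K_1\cong K_2/K_-$.  After removing a common monomial, the two kernels are
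therefore the two sums in Lemma~\ref{lem:quot}, with variable $st$.  This proves
the first claim.

Write $T^*(s)=e^X$, $T(t)=e^Y$ and $c=-l\log(1-st)$.  Taking logarithms in
$e^Xe^Ye^{-X}=e^{Y+c}$ gives $(e^{\ad X}-1)Y=c$.  As $c$ is a scalar, it follows
that $[X,Y]=c$.  This gives the brackets with $k>0>m$.  The others vanish by
Corollary~\ref{cor:inf} and adjunction.
\end{proof}


\section{The Lie Algebra Action}
\label{sec:action}

\subsection{Type $A_n^{(1)}$}
Let $H_i$ and $d$ act on $M(\bv)$ by the scalars $w_i-(C\bv)_i$ and $-v_0$.  The
following is Nakajima's argument, repeated here because our varieties are larger
than his.

\begin{prop}
\label{prop:sl}
The operators $E_i,F_i,H_i,d$ make $M$ an integrable $\asl_N$-module of level $l$.
Moreover, an operator on $M$ of degree $k\delta$ which commutes with $F_i$ also
commutes with $E_i$.
\end{prop}

\begin{proof}
Let $S_i$ be the one-dimensional $R$-module in degree $i$.  At a pair
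$K_1\ne K_2$, the kernels of $E_iF_j$ and $F_jE_i$ are both $1$ if
$K_1/K_-\cong S_i$ and $K_2/K_-\cong S_j$, and both $0$ otherwise.

At a pair $(K,K)$ they vanish unless $i=j$.  In that case they are Euler
characteristics of projective spaces, equal to the dimensions of the parts of
degree $i$ of
\[
K/(x,y)K=\Tor_0^R(K,\C)\quad\text{and}\quad
\operatorname{soc}_0V_K=\Tor_2^R(V_K,\C)=\Tor_1^R(K,\C).
\]
Here $\operatorname{soc}_0$ denotes the common kernel of $x$ and $y$.  The Koszul
complex and the sequence $0\to K\to\bF\to V_K\to0$ show that the difference is
$w_i-(C\bv)_i$.  Hence $[E_i,F_j]=\delta_{ij}H_i$.  The brackets with $H_i$ and
$d$ follow from the degrees of the operators, and $\sum_iH_i=l$.

If $\tL(\bv,\bw)$ is nonempty, then $v_i\le w_i+v_{i-1}+v_{i+1}$.  So each sum
$\bigoplus_kM(\bv+k\be^i)$ has finitely many nonzero terms.  The copy of
$\mathfrak{sl}_2$ spanned by $E_i,H_i,F_i$ therefore acts locally finitely on
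these sums, and on the spaces of linear maps between them.  A vector of weight
$m\ge0$ killed by $\ad E_i$ is then killed by $(\ad F_i)^{m+1}$.  Applied to
$F_j$, this gives the Serre relations, and those for the $E_j$ follow by
adjunction.  Likewise a vector of weight zero killed by $\ad F_i$ is killed by
$\ad E_i$, which is the last claim.
\end{proof}

\subsection{$\gl_{n+1}$ Case}

\begin{prop}
\label{prop:central}
For $k\ge1$, the operator $J_{-kN}$ has degree $k\delta$.  The operators
$J_{\pm kN}$ commute with all $E_i$, $F_i$ and $H_i$.
\end{prop}

\begin{proof}
Put $p_k=(-1)^{k-1}\ad J_{-k}$, and write conjugation by $T(t)$ as
\[
\sum_{k\ge0}h_kt^k=\exp\sum_{k\ge1}p_kt^k/k .
\]
All the $h_k$ and $p_k$ commute.  Equation \eqref{eq:inf} says that
\begin{equation}
\label{eq:h}
h_1G_i=F_{i+1}-F_i,\qquad h_{a+1}G_i=-h_aF_i\quad(a\ge1).
\end{equation}

Let $X_i$ stand for either of the families $G_i$ and $F_i$.  We claim that
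\begin{equation}
\label{eq:hh}
h_ah_bX_i=h_{a+b}(X_i-X_{i+1})\qquad(a,b\ge1).
\end{equation}
Indeed, \eqref{eq:h} gives
$h_ah_1G_i=h_a(F_{i+1}-F_i)=h_{a+1}(G_i-G_{i+1})$.  For $b\ge2$ it gives
$h_ah_bG_i=-h_{b-1}h_aF_i=h_{a+1}h_{b-1}G_i$.  This proves \eqref{eq:hh} for $G_i$
by induction on $b$.  The case of $F_i$ follows from $h_bF_i=-h_{b+1}G_i$.

Next we show by induction on $k$ that
\begin{equation}
\label{eq:p}
p_kX_i=h_k(X_i+X_{i+1}+\dots+X_{i+k-1}).
\end{equation}
For $1\le m<k$, the induction hypothesis and \eqref{eq:hh} give
$h_{k-m}p_mX_i=h_k(X_i-X_{i+m})$.  Substituting this in Newton's identity
$p_k=kh_k-\sum_{m=1}^{k-1}h_{k-m}p_m$ yields \eqref{eq:p}.

Now $\sum_{i\in I}G_i=0$, while $\sum_{i\in I}F_i=J_{-1}$ is killed by every $h_k$
with $k\ge1$.  By \eqref{eq:p}, $J_{-kN}$ commutes with all $G_i$ and all $F_i$.
Commuting with the $G_i$ means that its degree is a multiple of $\delta$, so it
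also commutes with the $H_i$.  By Proposition~\ref{prop:sl} it commutes with the
$E_i$.  The statement for $J_{kN}$ follows by adjunction.
\end{proof}

Let $\gl_N=\mathfrak{gl}_N[z,z^{-1}]\oplus\C c\oplus\C d$, with
\[
[Xz^a,Yz^b]=[X,Y]z^{a+b}+a\,\delta_{a+b,0}\tr(XY)\,c,\qquad [d,Xz^a]=aXz^a .
\]
Denote the matrix units by $\mathsf{E}_{pq}$, with indices read modulo $N$.  The
lowering Chevalley generators of $\asl_N$ are $u_i=\mathsf{E}_{i+1,i}$ for
$1\le i\le n$ and $u_0=z^{-1}\mathsf{E}_{1N}$.  Put
\[
\Gamma(\ba)=1+\sum_{i\in I}a_iu_i,\qquad u=\sum_{i\in I}u_i .
\]
Then $u^N=z^{-1}$ and $\det\Gamma(\ba)=1+(-1)^nAz^{-1}$.

\begin{theo}
\label{thm:action}
The action of Proposition~\ref{prop:sl} extends to a representation $\rho$ of
$\gl_N$ on $M$, in which the scalar matrix $z^k$ acts by $J_{kN}$ for $k\ne0$ and
by zero for $k=0$.  As power series in $\ba$,
\[
T(\ba)=\exp\rho\bigl(\log\Gamma(\ba)\bigr).
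\]
\end{theo}

\begin{proof}
The scalar matrices commute with the traceless ones, and $[z^k,z^{-k}]=kNc$.  So
the first claim follows from Propositions~\ref{prop:heis} and~\ref{prop:central}.

Put $T'(t)=\exp\rho(\log(1+tu))$.  For $X$ in the span of the negative root
spaces, one has $[G_i,\rho(X)]=\rho([\mathsf{E}_{i+1,i+1},X])$, as is seen by
comparing weights.  The matrix identity
\[
(1+tu)(\mathsf{E}_{i+1,i+1}+tu_i)=(\mathsf{E}_{i+1,i+1}+tu_{i+1})(1+tu)
\]
therefore shows that $T'(t)$ also satisfies \eqref{eq:inf}.  Hence
$T'(t)^{-1}T(t)$ commutes with $G_i+tF_i$.

Suppose $T(t)\ne T'(t)$, and let $k$ be minimal with $D=J_{-k}-\rho(u^k)\ne0$.
Then $N$ does not divide $k$, by the definition of $\rho$.  We have
\[
T'(t)^{-1}T(t)=1+\frac{(-1)^{k-1}}{k}Dt^k+O(t^{k+1}),
\]
so $D$ commutes with every $G_i$.  Each homogeneous component of $D$ thus has
degree a multiple of $\delta$.  But $D$ raises $|\bv|$ by $k$, a contradiction.

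So $T(t)=T'(t)$.  Taking the component of degree $\bd$ on both sides gives the
coefficient of $\ba^\bd$ in the asserted identity.
\end{proof}

\begin{rem}\label{rem:example}{\upshape
Let $n=1$ and $\bw=\be^0$, and let $\id$ be the function $1$ on the point
$\tL(0,\bw)$.  The variety $\tL(\delta,\bw)$ is the union of a projective line
$\mathbb{P}^1=\mathcal{L}(\delta,\bw)$ and an affine line $\mathbb{A}^1$, meeting
in one point.  Adding a point on the line $x=0$ produces
$T_\delta\id=\id_{\mathbb{A}^1}$, which is not killed by $E_1$.  The Heisenberg
generator produces
\[
J_{-2}\id=\id_{\mathbb{P}^1}-2\cdot\id_{\mathbb{A}^1},
\]
and $E_1$ sends this function to $\chi(\mathbb{P}^1)-2=0$.}
\end{rem}


\section{Arbitrary Level Representations}
\label{sec:basis}

\subsection{The Basis}
Let $\tilde L(\bw)\subset M$ be the submodule generated by $\id\in M(0)$, and put
$\tilde L(\bv,\bw)=\tilde L(\bw)\cap M(\bv)$.

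\begin{prop}
\label{prop:irr}
The $\gl_N$-module $\tilde L(\bw)$ is irreducible, and
\[
\tilde L(\bw)\cong L(\Lambda)\otimes\C[J_{-N},J_{-2N},\dots].
\]
It is spanned by the functions $T_{\bd_r}\cdots T_{\bd_1}\id$.
\end{prop}

\begin{proof}
The function $\id$ is killed by the $E_i$ and by the $J_{kN}$ with $k>0$.  Under
$\asl_N$ it generates an integrable highest weight module, which is $L(\Lambda)$
by \cite[Corollary 10.4]{K}.  Thus $\tilde L(\bw)$ is a nonzero quotient of the
displayed tensor product, and the latter is irreducible since $l\ne0$.

The $F_i$ and $J_{-k}$ are polynomials in the $T_\bd$.  Conversely, the $T_\bd$
preserve $\tilde L(\bw)$ by Theorem~\ref{thm:action}.  This gives the last claim.
\end{proof}

For a finite-dimensional $R$-module $V$, let $\mathcal{F}_{\bd_1,\dots,\bd_r}(V)$
be the variety of chains of submodules $V=V^0\supset\dots\supset V^r=0$ such that
$xV^{k-1}\subset V^k$ and $\dim V^{k-1}/V^k=\bd_k$.  Put
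\[
\phi_V(\ba_1,\dots,\ba_r)=\sum_{\bd_1,\dots,\bd_r}
\chi(\mathcal{F}_{\bd_1,\dots,\bd_r}(V))\,\ba_1^{\bd_1}\cdots\ba_r^{\bd_r}.
\]
By Fubini's theorem,
\begin{equation}
\label{eq:value}
(T(\ba_r)\cdots T(\ba_1)\id)(K)=\phi_{V_K}(\ba_1,\dots,\ba_r).
\end{equation}

\begin{cor}
If $x$ is nilpotent on $V$, then $\phi_V$ is a polynomial in the coefficients of
the matrix $\Gamma(\ba_r)\cdots\Gamma(\ba_1)$.  That is, it is a loop symmetric
function in the sense of \cite{LP}.
\end{cor}

\begin{proof}
The module $V$ equals $V_K$ for some $\bw$ and $K$.  By Theorem~\ref{thm:action}
and \eqref{eq:value}, $\phi_V$ is a matrix coefficient of the lower unipotent
loop group, evaluated at this product.  The matrix coefficient factors through a
finite-dimensional unipotent quotient, so it is a polynomial.
\end{proof}

Let $\Phi:\tilde L(\bv,\bw)\to\C^{\Irr\tL(\bv,\bw)}$ be the map which records the
generic value of a function on each irreducible component.

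\begin{theo}
\label{thm:basis}
The map $\Phi$ is an isomorphism.  Hence $\tilde L(\bw)$ has a unique basis
$\{g_f\}$, indexed by the nonempty $X_f$, such that $g_f$ has generic value $1$ on
$X_f$ and $0$ on every other component.  The functions $g_f$ take integer values.
For $f$ aperiodic, $X_{f+\pi_\mu}$ is nonempty if and only if $X_f$ is.
\end{theo}

\begin{proof}
Let $\mathbf{r}_k(f)=\dim x^kV$ for a module $V$ of type $f$.  These vectors
determine $f$.  Write $f'\le f$ if $\mathbf{r}_k(f')\le\mathbf{r}_k(f)$
componentwise for all $k$.

Given a nonempty $X_f$, put $\bd_k=\mathbf{r}_{k-1}(f)-\mathbf{r}_k(f)$ and
$\theta_f=T_{\bd_r}\cdots T_{\bd_1}\id$, with $r$ large.  Any chain in
$\mathcal{F}_{\bd_1,\dots,\bd_r}(V_K)$ satisfies $x^kV_K\subset V^k$.  So
$\theta_f$ vanishes at points of type $f'$ unless $f'\le f$.  At a point of type
$f$, the only such chain is $V^k=x^kV_K$, so the value is $1$.  The matrix of the
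vectors $\Phi(\theta_f)$ is therefore integral and unitriangular.  In particular
$\Phi$ is surjective.

Let $p(k)$ be the number of partitions of $k$.  By Propositions~\ref{prop:irr}
and~\ref{prop:known},
\[
\dim\tilde L(\bv,\bw)=\sum_{k\ge0}p(k)\,\#\Irr\mathcal{L}(\bv-k\delta,\bw).
\]
The right side counts the pairs $(f,\mu)$ with $f$ aperiodic, $X_f\ne\emptyset$
and $f+\pi_\mu$ of dimension $\bv$.  By Lemma~\ref{lem:block}, the map
$(f,\mu)\mapsto X_{f+\pi_\mu}$ sends these pairs injectively into
$\Irr\tL(\bv,\bw)$.  So the dimension of the source of $\Phi$ is at most that of
its target.  Thus $\Phi$ is an isomorphism, and this injection is a bijection.

Finally, the $g_f$ are integral combinations of the integer-valued functions
$\theta_f$.
\end{proof}

\subsection{The Heisenberg Action on the Basis}
The annihilation operators are most simply described through the equivalent
generators $P_m$ defined by
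\[
\sum_{m\ge0}P_mt^m=\exp\sum_{k\ge1}\frac{(-1)^{kn}}{kl}J_{kN}\,t^k .
\]

\begin{theo}
\label{thm:reduction}
For $m\ge1$,
\[
P_m\,g_f=
\begin{cases}
g_{f-\pi_m}&\text{if $f$ contains $\pi_m$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theo}

\begin{proof}
The scalar part of $\log\Gamma(\ba)$ is $\frac1N\log(1+(-1)^nAz^{-1})$.  By
Theorem~\ref{thm:action},
\[
[J_{kN},T(\ba)]=(-1)^{k-1+kn}\,l\,A^k\,T(\ba).
\]
Let $\psi=T(\ba_r)\cdots T(\ba_1)\id$, and let $A_j$ be the product of the entries
of $\ba_j$.  Since $J_{kN}\id=0$, we obtain
\[
\sum_mP_m\psi\,t^m=\prod_{j=1}^r(1+tA_j)\cdot\psi .
\]
That is, $P_m\psi=e_m(A_1,\dots,A_r)\,\psi$, where $e_m$ is the elementary
symmetric polynomial.

Now let $(K,K_1)$ be a pair as in Lemma~\ref{lem:block}, with $V_{K_1}\cong B_c$.
The supports are disjoint, so every submodule of $V_K\oplus B_c$ is a direct sum
of submodules of the two summands.  Hence $\phi_{V_K\oplus B_c}=\phi_{V_K}\phi_{B_c}$.
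The submodules of $B_c$ are the $x^kB_c$, and a subquotient is killed by $x$
exactly when its dimension is $0$ or $\delta$.  So
$\phi_{B_c}=e_m(A_1,\dots,A_r)$.  By \eqref{eq:value},
\[
\psi(K\cap K_1)=(P_m\psi)(K).
\]
By Proposition~\ref{prop:irr}, this holds for every $\psi\in\tilde L(\bw)$.

Lemma~\ref{lem:block} now shows that the generic value of $P_m\psi$ on a component
$X_{f'}$ equals the generic value of $\psi$ on $X_{f'+\pi_m}$.  It remains to take
$\psi=g_f$ and apply Theorem~\ref{thm:basis}.
\end{proof}

\begin{cor}
The $g_f$ with $f$ aperiodic form a basis of the $\asl_N$-submodule $L(\Lambda)$
generated by $\id$.  They are Nakajima's basis functions on
$\mathcal{L}(\bv,\bw)$, extended by zero.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:irr}, this submodule is the common kernel of the $P_m$
with $m\ge1$.  By Theorem~\ref{thm:reduction}, that kernel is spanned by the $g_f$
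with $f$ aperiodic.  Extension by zero from $\mathcal{L}$ to $\tL$ commutes with
the $F_i$, so it identifies Nakajima's module with this submodule.  His basis is
characterized by the same generic values.
\end{proof}

In the dictionary of \cite[Section 5]{FS}, strings are the rows of Maya diagrams,
and $f\mapsto f-\pi_m$ is one step of $n$-reduction.  Thus $n$-reduction is
exactly the action of the operators $P_m$.


\section{A Comparison With The Fock Space Representation}
\label{sec:fock}

\subsection{Fixed Points}
Choose a homogeneous basis $\omega_1,\dots,\omega_l$ of $\mathbf{W}$, of degrees
$\gamma_1,\dots,\gamma_l$.  The torus $(\C^*)^{l+2}$ acts on $\tL(\bv,\bw)$ by
scaling $x$, $y$ and the $\omega_j$.  Its fixed points are the monomial submodules
$K_{\mathbf Y}$, indexed by $l$-tuples $\mathbf{Y}=(Y_1,\dots,Y_l)$ of Young
diagrams.  The box of $Y_j$ in row $p$ and column $q$ stands for the monomial
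$x^{q-1}y^{p-1}\omega_j$.  Its degree, or \emph{residue}, is $\gamma_j+q-p$.

Let $\mathfrak{F}$ be the vector space with these tuples as a basis.  It is the
Fock space of \cite{D89}, on which $F_i$ and $E_i$ add and remove one box of
residue $i$ in all possible ways.  A \emph{vertical strip} is a difference of two
nested tuples having at most one box in each row.

\begin{theo}
The map
\[
\tilde L(\bw)\to\mathfrak{F},\qquad
\psi\mapsto\sum_{\mathbf Y}\psi(K_{\mathbf Y})\,\mathbf{Y},
\]
is injective.  It carries $T_\bd$ and $T^*_\bd$ to the operators which add and
remove, in all possible ways, a vertical strip with $d_i$ boxes of each residue
$i$.
\end{theo}

\begin{proof}
The operators $T_\bd$ and $T^*_\bd$ commute with the torus, so every
$\psi\in\tilde L(\bw)$ is invariant.  At a fixed point, the integrals defining
$T_\bd\psi$ and $T^*_\bd\psi$ therefore reduce to sums over fixed points.  The
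condition $K_{\mathbf Y'}\prec K_{\mathbf Y}$ says that $\mathbf{Y}'$ is obtained
from $\mathbf{Y}$ by adding a vertical strip.  This proves the second claim.

The kernel of the map is thus graded and stable under all $T_\bd$ and $T^*_\bd$,
so it is a $\gl_N$-submodule.  It does not contain $\id$.  By
Proposition~\ref{prop:irr} it is zero.
\end{proof}

\begin{rem}{\upshape
On the fixed points, $T(\ba)$ is the tensor product of $l$ row transfer matrices
for interlacing partitions, as in \cite{OR}, with periodic weights $a_i$.  The
content of Theorems~\ref{thm:YB} and~\ref{thm:action} is that the algebra of these
transfer matrices persists at every point of the quiver variety.}
\end{rem}


\begin{thebibliography}{KNY}

\bibitem[B]{B} V.~Baranovsky, \emph{Moduli of sheaves on surfaces and action of
the oscillator algebra}, J. Differential Geom. 55 (2000).

\bibitem[D]{D89} E.~Date, M.~Jimbo, A.~Kuniba, T.~Miwa and M.~Okado,
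\emph{Paths, Maya diagrams and representations of $\asl(r,\C)$}, Adv. Stud. Pure
Math. 19 (1989).

\bibitem[FK]{FK} M.~Finkelberg and A.~Kuznetsov, \emph{Parabolic sheaves on
surfaces and affine Lie algebra $\gl_n$}, arXiv:math/9903181.

\bibitem[FS]{FS} I.~Frenkel and A.~Savage, \emph{Bases of representations of type
$A$ affine Lie algebras via quiver varieties and statistical mechanics},
arXiv:math/0211452.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Semicanonical
bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[G]{G96} I.~Grojnowski, \emph{Instantons and affine algebras I: the
Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996).

\bibitem[K]{K} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KNY]{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, \emph{Discrete dynamical
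systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry}, Lett. Math. Phys.
60 (2002).

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups,
I: whirls and curls}, Adv. Math. 230 (2012).

\bibitem[L1]{L91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized
enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[L2]{L00} G.~Lusztig, \emph{Semicanonical bases arising from enveloping
algebras}, Adv. Math. 151 (2000).

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum
cohomology}, Ast\'erisque 408 (2019).

\bibitem[Na]{Na} K.~Nagao, \emph{Quiver varieties and Frenkel-Kac construction},
arXiv:math/0703107.

\bibitem[N1]{N94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties,
and Kac-Moody algebras}, Duke Math. J. 76 (1994).

\bibitem[N2]{N97} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of
points on projective surfaces}, Ann. of Math. 145 (1997).

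\bibitem[N3]{N98} H.~Nakajima, \emph{Quiver varieties and Kac-Moody algebras},
Duke Math. J. 91 (1998).

\bibitem[OR]{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of
Schur process with application to local geometry of a random 3-dimensional Young
diagram}, J. Amer. Math. Soc. 16 (2003).

\bibitem[S]{S} O.~Schiffmann, \emph{The Hall algebra of a cyclic quiver and
canonical bases of Fock spaces}, Internat. Math. Res. Notices (2000).

\bibitem[Y]{Y} Y.~Yamada, \emph{A birational representation of Weyl group,
combinatorial $R$-matrix and discrete Toda equation}, in Physics and
Combinatorics 2000, World Scientific, 2001.

\end{thebibliography}

\end{document}
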